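\documentclass{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\td}{\widetilde}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\allowdisplaybreaks

\begin{document}
\title{Asymptotics For The Entanglement Entropy Of Disordered Free Fermions: Fluctuations Around The Area Law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the sample-to-sample fluctuations of the ground state entanglement entropy of free fermions in the Anderson model on $\Z^d$, $d\ge2$, when the Fermi energy lies in the localized part of the spectrum. For a cube of side $L$, we prove that the variance is asymptotic to a positive multiple of $L^{d-1}$ and that the entropy is asymptotically normal. This holds for the von Neumann entropy and for all R\'enyi entropies, with a polynomial rate. For the von Neumann entropy in dimensions two, three and four, the rate is $L^{-(d-1)/2}$. The proof combines a normal approximation of second-order Poincar\'e type with a leave-one-site-out analysis of the Fermi projection. The variance lower bound comes from rare regions in which the potential is almost constant. We also treat balls, and show that in dimension one the entropy is neither self-averaging nor asymptotically normal.
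\end{abstract}

\section{Introduction}\label{sec:intro}
The growth of entanglement with the size of a region has been studied since the work of Bombelli et al.\ (1986) and Srednicki (1993), and is now a standard way to distinguish phases of quantum matter (Eisert et al., 2010). Free fermions are the basic model in which the effect of disorder on entanglement can be examined. Their one-particle Hamiltonian is the Anderson operator on $\ell^2(\Z^d)$,
\begin{equation}\label{eq:model}
H=H_0+V,\qquad (H_0\psi)(x)=-\sum_{y\sim x}\psi(y),
\end{equation}
where $(V_x)_{x\in\Z^d}$ are i.i.d.\ real random variables. The ground state with Fermi energy $E_F$ is described by the projection $P=\one_{(-\infty,E_F)}(H)$. Its entanglement entropy of order $\alpha>0$ across a finite set $\Lambda$ is
\begin{equation}\label{eq:entropy}
S_\Lambda=\tr h_\alpha(\one_\Lambda P\one_\Lambda),\qquad
h_\alpha(\lambda)=\frac{\log(\lambda^\alpha+(1-\lambda)^\alpha)}{1-\alpha};
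\end{equation}
see Peschel (2003). The case $\alpha=1$, with $h_1(\lambda)=-\lambda\log\lambda-(1-\lambda)\log(1-\lambda)$, is the von Neumann entropy.

The size of $S_\Lambda$ for a cube of side $L$ is well understood. Without disorder it is of order $L^{d-1}\log L$ (Wolf, 2006; Gioev \& Klich, 2006; see Leschke et al., 2014, for exact asymptotics in the continuum). Pastur and Slavin (2014) showed that Anderson localization removes the logarithm, so that the mean obeys an \emph{area law}. Elgart et al.\ (2017), the work closest to ours, proved that $L^{1-d}\,\E S_\Lambda$ converges. They also proved that for $d\ge2$ the variance of $L^{1-d}S_\Lambda$ decays like a power of $L$.

This leaves open the size and the law of the fluctuations. If distant parts of the boundary contribute almost independently, then $\Var S_\Lambda$ should be of order $L^{d-1}$ and $S_\Lambda$ should be nearly Gaussian. To our knowledge neither statement had been proved in any dimension $d\ge2$. We prove both.

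\subsection{Qualitatively Different Behavior of Surface Fluctuations}
First, the entropy has no volume term. Central limit theorems are known for traces $\tr g(\one_\Lambda a(H)\one_\Lambda)$ with smooth $a$ and $g$ in one dimension (Kirsch \& Pastur, 2015; Pastur \& Shcherbina, 2018). They describe fluctuations of order $|\Lambda|^{1/2}$, and on that scale $S_\Lambda$ does not fluctuate.

Second, $S_\Lambda$ is not a continuous function of the potential, since $P$ jumps when an eigenvalue crosses $E_F$. Derivatives must therefore be replaced by finite differences.

Third, localization of $H$ does not directly make $S_\Lambda$ exponentially local. The function $h_\alpha$ is in general singular at $0$ and $1$, which is where most eigenvalues of $\one_\Lambda P\one_\Lambda$ lie. We assume nothing about the eigenvectors of this second operator.

Finally, $S_\Lambda$ has no evident monotonicity or convexity in the potential, so a lower bound on its variance needs a separate argument.

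\subsection{Our Contributions}
The main result can be summarized as follows.

\begin{theorem*}[Informal Version of Theorem \ref{thm:main}]
Let $d\ge2$, let $E_F$ be a localized energy inside the spectrum, and let $\Lambda$ be a cube of side $L$. For every $\alpha>0$ there is $\sigma^2\in(0,\infty)$ such that
\[
\frac{S_\Lambda-\E S_\Lambda}{L^{(d-1)/2}}\stackrel{d}{\longrightarrow}N(0,\sigma^2).
\]
\end{theorem*}

Two ingredients may be of separate interest. One is a locality estimate for the Fermi projection that holds simultaneously for all potentials outside a cube. It therefore survives conditioning on very unlikely events.

The other is the proof that $\sigma^2>0$. With positive probability the potential is almost constant in a large box on the boundary. Inside the box the fermions behave like a clean metal, and the logarithmic violation of the area law raises the conditional mean of the entropy. This argument needs no large-disorder limit and no unbounded potential.

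\subsection{Outline of Paper}
Section \ref{sec:background} rewrites the entropy in terms of an operator concentrated near the boundary. Section \ref{sec:main} gives the assumptions, the results and examples. Section \ref{sec:sketch} reduces the main theorem to four lemmas and a normal approximation bound. Section \ref{sec:smooth} treats smooth functionals, for which the rate is better. The lemmas are proved in Appendix \ref{app:main}, the remaining statements in Appendix \ref{app:others}, and three general tools in Appendix \ref{app:misc}.

\section{More Details on Background}\label{sec:background}
\subsection{The Entropy as a Boundary Trace}
Let
\[
A=\one_\Lambda P\one_{\Lambda^c}+\one_{\Lambda^c}P\one_\Lambda .
\]
Thus $A(x,y)=P(x,y)$ if exactly one of $x,y$ belongs to $\Lambda$, and $A(x,y)=0$ otherwise. Put $P_\Lambda=\one_\Lambda P\one_\Lambda$. Since $\one_\Lambda P\one_{\Lambda^c}P\one_\Lambda=P_\Lambda-P_\Lambda^2$, the nonzero eigenvalues of $A$ are $\pm\sqrt{\lambda(1-\lambda)}$, where $\lambda$ runs over the eigenvalues of $P_\Lambda$ in $(0,1)$. Hence $A$ has finite rank, its spectrum lies in $I=[-\frac12,\frac12]$, and
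\begin{equation}\label{eq:f}
S_\Lambda=\tr f(A),\qquad f(t)=\tfrac12h_\alpha(\lambda(t)),\qquad \lambda(t)=\tfrac12\big(1-\sqrt{1-4t^2}\big).
\end{equation}

\subsection{The Singularity of the Test Function}\label{subsec:sing}
Near $u=0$, $h_\alpha(\frac12+u)$ is an analytic function of $u^2$, so $f$ is smooth at $t=\pm\frac12$. We extend $f$ to a compactly supported function on $\R$ that is smooth away from $0$. We use two further properties.
\begin{enumerate}[(F1)]
\item $f(0)=0$, and $f(t)\ge t^2/2$ on $I$.
\item For each $\gamma\in(0,2\alpha)$, near $0$ the function $f$ is the sum of a smooth function and a function $\varphi$ with $|\varphi^{(k)}(t)|\le C_k|t|^{\gamma-k}$ for all $k\ge0$.
\end{enumerate}
Property (F1) holds because $h_\alpha(\lambda)\ge-\log(1-\lambda)\ge\lambda$ for $\lambda\le\frac12$, and $\lambda(t)\ge t^2$. For (F2), note that $\lambda(t)/t^2$ is smooth and positive near $0$. Take $\varphi=-\frac12\lambda\log\lambda$ if $\alpha=1$, and otherwise
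\[
\varphi=\frac{1}{2(1-\alpha)}\log\Big(1+\frac{\lambda^\alpha}{(1-\lambda)^\alpha}\Big).
\]

\section{Main Results}\label{sec:main}
\subsection{Notation}
We write $|x|$ for the maximum norm, $Q_r(x)=\{y\in\Z^d:|y-x|\le r\}$, $Q_r=Q_r(0)$, and $e_x$ for the standard basis vectors of $\ell^2(\Z^d)$. The operator $H_Q$ is the restriction of $H$ to $\ell^2(Q)$. When the potential $U$ needs to be displayed we write $P[U]$, $A[U]$ and $S_\Lambda[U]$.

The boundary $\partial\Lambda$ is the set of endpoints of edges joining $\Lambda$ to $\Lambda^c$, and $\rho(z)=\dist(z,\partial\Lambda)$. We say that $\Lambda$ is \emph{flat} in $Q_R(z)$ if
\[
\Lambda\cap Q_R(z)=\{x\in Q_R(z):x_1\le z_1\}.
\]
Let $m_R(\Lambda)$ be the largest number of disjoint cubes $Q_R(z)$ in which $\Lambda$ is flat.

For a random variable, $\|\cdot\|_p$ is the $L^p$ norm. The Kolmogorov distance is denoted by $d_K$. Constants $c,C>0$ may change from line to line. They depend on $d$, $\alpha$, the model, the constants in the assumptions and any fixed exponents, but not on the site, the scale or the particular set considered.

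\subsection{Technical Assumptions and Main Result}
\begin{enumerate}[\textbf{A}1]
\item The $V_x$ are i.i.d.\ with law $\nu$, and $\dist(E_F,\supp\nu)<2d$.
\item There are $s\in(0,1)$ and $C_0,\mu>0$ such that, for all integers $r\ge0$, all $y\in Q_r$ and all $\eta>0$,
\[
\E\big|(H_{Q_r}-E_F-i\eta)^{-1}(y,0)\big|^s\le C_0e^{-\mu|y|}.
\]
\item The sets $\Lambda_L\subset Q_L$ satisfy $|\partial\Lambda_L\cap Q_r(z)|\le C_1r^{d-1}$ for all $L$, $z$ and $r\ge1$.
\item For every $R$, $\liminf_{L\to\infty}L^{1-d}m_R(\Lambda_L)>0$.
\end{enumerate}

\begin{theorem}\label{thm:main}
Let $d\ge2$, $\alpha>0$ and $0<\beta<2\alpha$, and assume \textbf{A}1--\textbf{A}4.
\begin{enumerate}[(i)]
\item For all large $L$, $\ cL^{d-1}\le\Var S_{\Lambda_L}\le CL^{d-1}$.
\item For all large $L$,
\[
d_K\left(\frac{S_{\Lambda_L}-\E S_{\Lambda_L}}{\sqrt{\Var S_{\Lambda_L}}},\,N(0,1)\right)\le C\big(L^{-(d-1)/2}+L^{-\beta}\big).
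\]
\item If $\Lambda_L=\{1,\dots,L\}^d$, then $L^{1-d}\Var S_{\Lambda_L}$ converges to a limit $\sigma^2\in(0,\infty)$.
\end{enumerate}
\end{theorem}

When $\alpha>(d-1)/4$, the bound in (ii) is $CL^{-(d-1)/2}$, as for a sum of $L^{d-1}$ independent variables. This includes the von Neumann entropy for $d=2,3,4$. The variance bounds have a version for arbitrary sets.

\begin{proposition}\label{prop:general}
Let $d\ge1$ and assume \textbf{A}1--\textbf{A}2. There is $R_0$ such that, for every finite $\Lambda$,
\[
c\,m_{R_0}(\Lambda)\le\Var S_\Lambda\le\|S_\Lambda-\E S_\Lambda\|_4^2\le C|\partial\Lambda|,\qquad \E S_\Lambda\le C|\partial\Lambda|.
\]
\end{proposition}

The last inequality is the familiar area law for the mean. The fourth moment bound and the Borel--Cantelli lemma show that, under the assumptions of Theorem \ref{thm:main}, $L^{1-d}(S_{\Lambda_L}-\E S_{\Lambda_L})\to0$ almost surely.

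\subsubsection{Discussion of Assumptions}
The spectrum of $H$ is almost surely $\supp\nu+[-2d,2d]$. When $\supp\nu$ is an interval, \textbf{A}1 says exactly that $E_F$ is an interior point of the spectrum. This condition on $E_F$ is used only for the variance lower bound.

Assumption \textbf{A}2 is the usual fractional moment criterion for localization. For potentials with a bounded density, it holds at all energies when the disorder is large (Aizenman \& Molchanov, 1993). Under standard regularity conditions it also holds near spectral edges (Aizenman et al., 2001).

Assumption \textbf{A}3 says that the boundary is at most $(d-1)$-dimensional at each scale. Assumption \textbf{A}4 says that a positive fraction of it looks flat at any fixed scale.

\subsection{Examples}
\subsubsection{Cubes and Balls}
\begin{proposition}\label{prop:examples}
For $d\ge2$, the cubes $\{1,\dots,L\}^d$ and the balls $\{x\in\Z^d:\sum_ix_i^2\le L^2\}$ satisfy \textbf{A}3 and \textbf{A}4.
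\end{proposition}

\subsubsection{Two Counterexamples}
The condition on $E_F$ in \textbf{A}1 cannot simply be dropped. If $E_F$ is below the spectrum, then \textbf{A}2 holds, but $P=0$ and $S_\Lambda=0$.

The condition $d\ge2$ is also needed. Let $d=1$, assume \textbf{A}1--\textbf{A}2, and let $\Lambda$ be a long interval. By Proposition \ref{prop:general}, $\E S_\Lambda\le C$ and $\Var S_\Lambda\ge c$. So the entropy is not self-averaging, a fact that Pastur and Slavin (2018) proved for a particular class of potentials. Since $S_\Lambda\ge0$, the standardized entropy is bounded below by a constant and cannot converge to a normal law.

\section{Proof Sketch}\label{sec:sketch}
Let $V'$ be an independent copy of $V$, and let $V^z$ be $V$ with $V_z$ replaced by $V'_z$. For a function $F$ of the potential, put $\Delta_zF=F[V]-F[V^z]$.

We also need an averaging operator $K_z$ on functions of $(V,V'_z)$. Choose $\tau$ uniformly in $[0,1]$, resample each $V_x$ with $x\ne z$ independently with probability $\tau$, and average over these operations. The operator $K_z$ is a contraction on every $L^p$, and it does not enlarge the set of variables on which a function depends.

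\begin{proposition}\label{prop:stein}
Suppose that $0<\Var F<\infty$ and $\sum_z\|\Delta_zF\|_4^2<\infty$. Let
\[
T=\frac12\sum_z\Delta_zF\cdot K_z\Delta_zF,\qquad T^*=\sum_z\Delta_zF\cdot|K_z\Delta_zF|.
\]
Then $\E T=\Var F$ and
\[
d_K\left(\frac{F-\E F}{\sqrt{\Var F}},N(0,1)\right)\le\frac{\sqrt{\Var T}+2\sqrt{\Var T^*}}{\Var F}.
\]
\end{proposition}

Bounds of this type are due to Chatterjee (2008), and are the finite difference form of his second-order Poincar\'e inequalities (Chatterjee, 2009). Kolmogorov versions were given by Lachi\`eze-Rey and Peccati (2017). The short proof in Appendix \ref{app:misc} uses a monotonicity argument of Shao and Zhang (2019).

To apply the proposition, we show that only sites near the boundary have an effect, and that the effect of a site is almost determined by its surroundings. The next two lemmas assume \textbf{A}1--\textbf{A}2.

\begin{lemma}\label{lem:first}
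For every finite nonempty $\Lambda$ and every $z$, $\ \|\Delta_zS_\Lambda\|_4\le Ce^{-c\rho(z)}$.
\end{lemma}

\begin{lemma}\label{lem:second}
Let $0<\beta<2\alpha$ and $r\ge1$. Let $\Lambda,\td\Lambda$ be finite sets that agree in $Q_r(z)$. Let $\td V$ be obtained from $V$ by resampling all sites outside $Q_r(z)$, independently of $V'$. Then, with the same $V'_z$ in both differences,
\[
\big\|\Delta_zS_\Lambda[V]-\Delta_zS_{\td\Lambda}[\td V]\big\|_4\le Cr^{-\beta}.
\]
\end{lemma}

Summing over dyadic scales controls the numerator in Proposition \ref{prop:stein}.

\begin{lemma}\label{lem:T}
Let $d\ge2$ and assume \textbf{A}1--\textbf{A}3. For $F=S_{\Lambda_L}$ and $0<\beta<2\alpha$,
\[
\sqrt{\Var T}+\sqrt{\Var T^*}\le C\big(L^{(d-1)/2}+L^{d-1-\beta}\big).
\]
\end{lemma}

The denominator is controlled by the rare metallic regions.

\begin{lemma}\label{lem:lower}
Let $d\ge1$ and assume \textbf{A}1--\textbf{A}2. There are $R_0$ and $c>0$ such that $\Var S_\Lambda\ge c\,m_{R_0}(\Lambda)$ for every finite $\Lambda$.
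\end{lemma}

The Efron--Stein inequality and Lemma \ref{lem:first} give $\Var S_\Lambda\le C|\partial\Lambda|$. With Lemma \ref{lem:lower}, \textbf{A}3 and \textbf{A}4, this proves part (i) of Theorem \ref{thm:main}. Part (ii) follows by inserting (i) and Lemma \ref{lem:T} into Proposition \ref{prop:stein}. Part (iii) follows from $\Var F=\E T$ and Lemma \ref{lem:second}, as shown in Appendix \ref{app:limit}.

\section{Particle Number Variance and Other Smooth Functionals}\label{sec:smooth}
The quantum variance of the number of particles in $\Lambda$ is
\[
\tr P_\Lambda(1-P_\Lambda)=\sum_{x\in\Lambda,\,y\notin\Lambda}|P(x,y)|^2=\tfrac12\tr A^2 .
\]
It has the form \eqref{eq:f} with $f(t)=t^2/2$ on $I$. For integers $\alpha\ge2$ the function $f$ in \eqref{eq:f} is also smooth, because $\lambda^\alpha+(1-\lambda)^\alpha$ is a polynomial in $\lambda(1-\lambda)$.

Our proofs use only the properties of $f$ listed in Section \ref{subsec:sing}. For smooth $f$, (F2) holds with $\varphi=0$ for every $\gamma$. So for these functionals Theorem \ref{thm:main} holds with the rate $L^{-(d-1)/2}$ in every dimension $d\ge2$.

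\section{Conclusion}
In the localized regime and in dimensions $d\ge2$, the entanglement entropy of the Anderson model has Gaussian fluctuations, and its variance is of the order of the boundary area. We do not know whether the term $L^{-\beta}$ in Theorem \ref{thm:main} is needed when $\alpha\le(d-1)/4$. The results do not address Fermi energies at which localization fails.

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt\parsep=0pt}\small
\item Aizenman, M., \& Graf, G. M. (1998). Localization bounds for an electron gas. \emph{J. Phys. A}, 31.
\item Aizenman, M., \& Molchanov, S. (1993). Localization at large disorder and at extreme energies: an elementary derivation. \emph{Comm. Math. Phys.}, 157.
\item Aizenman, M., Schenker, J., Friedrich, R., \& Hundertmark, D. (2001). Finite-volume fractional-moment criteria for Anderson localization. \emph{Comm. Math. Phys.}, 224.
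\item Bombelli, L., Koul, R., Lee, J., \& Sorkin, R. (1986). Quantum source of entropy for black holes. \emph{Phys. Rev. D}, 34.
\item Chatterjee, S. (2008). A new method of normal approximation. \emph{Ann. Probab.}, 36.
\item Chatterjee, S. (2009). Fluctuations of eigenvalues and second order Poincar\'e inequalities. \emph{Probab. Theory Related Fields}, 143.
\item Chen, L. H. Y., Goldstein, L., \& Shao, Q.-M. (2011). \emph{Normal Approximation by Stein's Method}. Springer.
\item Combes, J.-M., Hislop, P., \& Nakamura, S. (2001). The $L^p$-theory of the spectral shift function, the Wegner estimate, and the integrated density of states for some random operators. \emph{Comm. Math. Phys.}, 218.
\item Eisert, J., Cramer, M., \& Plenio, M. (2010). Area laws for the entanglement entropy. \emph{Rev. Mod. Phys.}, 82.
\item Elgart, A., Pastur, L., \& Shcherbina, M. (2017). Large block properties of the entanglement entropy of free disordered fermions. \emph{J. Stat. Phys.}, 166.
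\item Gioev, D., \& Klich, I. (2006). Entanglement entropy of fermions in any dimension and the Widom conjecture. \emph{Phys. Rev. Lett.}, 96.
\item Kirsch, W., \& Pastur, L. (2015). On the analogues of Szeg\H{o}'s theorem for ergodic operators. \emph{Sb. Math.}, 206.
\item Lachi\`eze-Rey, R., \& Peccati, G. (2017). New Berry--Esseen bounds for functionals of binomial point processes. \emph{Ann. Appl. Probab.}, 27.
\item Leschke, H., Sobolev, A., \& Spitzer, W. (2014). Scaling of R\'enyi entanglement entropies of the free Fermi-gas ground state: a rigorous proof. \emph{Phys. Rev. Lett.}, 112.
\item Pastur, L., \& Shcherbina, M. (2018). Szeg\H{o}-type theorems for one-dimensional Schr\"odinger operator with random potential (smooth case). \emph{J. Math. Phys. Anal. Geom.}, 14.
\item Pastur, L., \& Slavin, V. (2014). Area law scaling for the entropy of disordered quasifree fermions. \emph{Phys. Rev. Lett.}, 113.
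\item Pastur, L., \& Slavin, V. (2018). The absence of the selfaveraging property of the entanglement entropy of disordered free fermions in one dimension. \emph{J. Stat. Phys.}, 170.
\item Peschel, I. (2003). Calculation of reduced density matrices from correlation functions. \emph{J. Phys. A}, 36.
\item Reed, M., \& Simon, B. (1980). \emph{Methods of Modern Mathematical Physics I}. Academic Press.
\item Shao, Q.-M., \& Zhang, Z.-S. (2019). Berry--Esseen bounds of normal and nonnormal approximation for unbounded exchangeable pairs. \emph{Ann. Probab.}, 47.
\item Srednicki, M. (1993). Entropy and area. \emph{Phys. Rev. Lett.}, 71.
\item Wehr, J., \& Aizenman, M. (1990). Fluctuations of extensive functions of quenched random couplings. \emph{J. Stat. Phys.}, 60.
\item Wolf, M. (2006). Violation of the entropic area law for fermions. \emph{Phys. Rev. Lett.}, 96.
\end{list}

\newpage
\appendix
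\begin{center}\LARGE\textbf{APPENDIX}\end{center}

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

\subsection{Notation}
For an operator $D$ and $0<\theta\le1$, let
\[
N_\theta(D)=\sum_{x,y}|D(x,y)|^\theta .
\]
We write $O(r^{-\infty})$ for a quantity that is at most $C_kr^{-k}$ for every $k$. If $0\le X\le1$, then $\|X^\theta\|_8\le(\E X)^{\min(\theta,1/8)}$. So exponential bounds on the means of bounded variables give exponential bounds on all the norms used below.

Cubes are connected. Hence, if exactly one of $x,y$ lies in $\Lambda$, then
\begin{equation}\label{eq:geom}
\max(|x-z|,|y-z|)\ge\rho(z)\quad\text{for all }z,\qquad\text{and in particular }|x-y|\ge\rho(x).
\end{equation}

\subsection{Locality of the Fermi Projection}
For a cube $Q$, let $P^Q=\one_{(-\infty,E_F)}(H_Q)$, extended by zero outside $Q$. The next lemma uses the resolvent representation of Aizenman and Graf (1998), cut off so that nothing is required of the potential outside $Q$.

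\begin{lemma}\label{lem:local}
For each $x$ and each integer $r\ge0$ there is $\eps_r(x)\in[0,1]$, a function of the values of $V$ in $Q=Q_r(x)$, such that $\E\eps_r(x)\le Ce^{-cr}$ and
\[
\|(P[U]-P^Q)e_x\|\le\eps_r(x)
\]
for every real potential $U$ that equals $V$ on $Q$.
\end{lemma}

\begin{proof}
Write $H=H_0+U$, $E=E_F$, $\Gamma=\one_{Q^c}H_0\one_Q$ and $\psi_t=(H_Q-E-it)^{-1}e_x$. Then
\begin{equation}\label{eq:res}
(H-E-it)\psi_t=e_x+\Gamma\psi_t .
\end{equation}
For $\eta>0$, define
\[
F_\eta(\lambda)=\frac12-\frac1\pi\arctan\frac{\lambda-E}{\eta}
=\frac12-\frac1{2\pi}\int_\eta^\infty\Big(\frac1{\lambda-E-it}+\frac1{\lambda-E+it}\Big)dt .
\]
By \eqref{eq:res}, $\|(H-E-it)^{-1}e_x-\psi_t\|\le\|\Gamma\psi_t\|/|t|$. Since $\psi_{-t}=\overline{\psi_t}$,
\[
\|(F_\eta(H)-F_\eta(H_Q))e_x\|\le\int_\eta^\infty\|\Gamma\psi_t\|\frac{dt}t .
\]
The function $k=\one_{(-\infty,E)}-F_\eta$ satisfies $|k|\le\frac12$ and $|k(\lambda)(\lambda-E)|\le\eta/\pi$. Thus $|k(\lambda)(\lambda-E-i\eta)|\le\eta$. Applying $k(H)$ to \eqref{eq:res} with $t=\eta$ gives $\|k(H)e_x\|\le\eta\|\psi_\eta\|+\|\Gamma\psi_\eta\|$. Similarly $\|k(H_Q)e_x\|\le\eta\|\psi_\eta\|$. Altogether,
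\begin{equation}\label{eq:eps}
\|(P[U]-P^Q)e_x\|\le2\eta\|\psi_\eta\|+\|\Gamma\psi_\eta\|+\int_\eta^\infty\|\Gamma\psi_t\|\frac{dt}t .
\end{equation}
The right side depends only on the potential in $Q$. The left side is at most $1$, since it involves a difference of orthogonal projections. Take $\eta=e^{-\mu r}$, and let $\eps_r(x)$ be the minimum of $1$ and the right side of \eqref{eq:eps}.

Since $|\psi_t(y)|\le1/t$, \textbf{A}2 gives $\E|\psi_t(y)|\le C_0t^{s-1}e^{-\mu|y-x|}$. Also $\|\Gamma\psi_t\|\le2d\sum_{|y-x|=r}|\psi_t(y)|$. Therefore
\[
\E\eps_r(x)\le C\eta^s+C(r+1)^{d-1}\eta^{s-1}e^{-\mu r}\le C(r+1)^{d-1}e^{-s\mu r}.\qedhere
\]
\end{proof}

Set $\eps_{-1}=1$. If $U$ and $U'$ both equal $V$ on $Q_r(x)$, the lemma gives
\begin{equation}\label{eq:cons}
\|(P[U]-P[U'])e_x\|\le2\eps_r(x),\qquad |P[U](x,y)|\le\eps_r(x)\quad\text{for }|y-x|>r .
\end{equation}
With \eqref{eq:geom}, the second bound yields
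\begin{equation}\label{eq:Adecay}
\E|A(x,y)|\le Ce^{-c|x-y|}\one\{|x-y|\ge\rho(x)\}.
\end{equation}

\subsection{Controlling First and Second Differences}
\begin{proof}[\textbf{Proof of Lemma \ref{lem:first}}]
Let $D=A[V]-A[V^z]$. Apply the first bound in \eqref{eq:cons} at whichever of $x,y$ is farther from $z$. This gives
\begin{equation}\label{eq:D}
\E|D(x,y)|\le Ce^{-c\max(|x-z|,|y-z|)} .
\end{equation}
By \eqref{eq:geom}, the entry vanishes unless this maximum is at least $\rho(z)$. Summing, for each fixed $\theta\in(0,1]$,
\begin{equation}\label{eq:ND}
\|N_\theta(D)\|_8\le Ce^{-c\rho(z)} .
\end{equation}
Choose $\theta<\min(\gamma,1)$, with $\gamma$ as in (F2). Then $f'\in L^{1/(1-\theta)}(I)$, and Proposition \ref{prop:shift} gives $|\Delta_zS_\Lambda|\le CN_\theta(D)$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:second}}]
By Lemma \ref{lem:first} we may assume that $r$ is large. Choose $\gamma\in(\beta,2\alpha)$. Then choose $\theta,\kappa\in(0,\frac12)$ so small that $(1-2\kappa)(\gamma-\theta)\ge\beta$. Put
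\[
\delta=r^{2\kappa-1},\qquad \ell=\lceil r^\kappa\rceil,\qquad m=\lfloor r/(8\ell)\rfloor .
\]
Note that $\delta m\ge cr^\kappa$. A tilde marks quantities built from $\td\Lambda$ and $\td V$.

\medskip\noindent$\bullet$ \textbf{The singular part.}
Let $\chi$ be smooth, supported in $[-1,1]$ and equal to $1$ near $0$. Write $f=f_0+f_1$, where $f_0(t)=\varphi(t)\chi(t/\delta)$. Both functions vanish at $0$, and (F2) gives
\[
\|f_0'\|_{L^{1/(1-\theta)}}\le C\delta^{\gamma-\theta}\le Cr^{-\beta},\qquad \sup|f_1^{(k)}|\le C_k\delta^{-k}.
\]
By Proposition \ref{prop:shift} and \eqref{eq:ND}, both $\Delta_z\tr f_0(A)$ and $\Delta_z\tr f_0(\td A)$ have $L^4$ norm at most $Cr^{-\beta}$.

\medskip\noindent$\bullet$ \textbf{The smooth part.}
Let $g=f_1'$ and $M_\tau=\tau A[V]+(1-\tau)A[V^z]$. Differentiating in $\tau$,
\begin{equation}\label{eq:split}
\Delta_z\tr f_1(A)-\Delta_z\tr f_1(\td A)=\int_0^1\Big(\tr\big[g(\td M_\tau)(D-\td D)\big]+\tr\big[(g(M_\tau)-g(\td M_\tau))D\big]\Big)d\tau .
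\end{equation}
We show that both terms are $O(r^{-\infty})$ in $L^4$, uniformly in $\tau$.

The first term is at most $C\delta^{-1}N_1(D-\td D)$. By \eqref{eq:D}, the entries with $x$ or $y$ outside $Q_{r/8}(z)$ contribute $O(e^{-cr})$ to $\|N_1(D-\td D)\|_4$. Suppose instead that $x,y\in Q_{r/8}(z)$. The two sets agree at $x$ and $y$. The potentials $V,\td V$ agree on $Q_{r/2}(x)$, and so do $V^z,\td V^z$. By \eqref{eq:cons}, these entries also contribute $O(e^{-cr})$.

The second term is at most
\begin{equation}\label{eq:secondterm}
\sum_{x,y}|D(x,y)|\,\|(g(M_\tau)-g(\td M_\tau))e_x\| .
\end{equation}
By \eqref{eq:D}, the part with $x\notin Q_{r/8}(z)$ is $O(r^{-\infty})$ in $L^4$. For the other part, let
\[
\eps=\sum_{u\in Q_{r/2}(z)}\big(\eps_\ell(u)[V]+\eps_\ell(u)[V^z]\big),\qquad\text{so that}\qquad\|\eps\|_8\le Cr^de^{-c\ell}=O(r^{-\infty}).
\]
Fix $u\in Q_{r/2}(z)$, so that $Q_\ell(u)\subset Q_r(z)$. Restrict the vector $P^{Q_\ell(u)}[V]e_u$ to the side of $\Lambda$ that does not contain $u$. By Lemma \ref{lem:local}, the result is within $\eps$ of both $A[V]e_u$ and $\td A[\td V]e_u$. The same holds with $V^z$ and $\td V^z$. Hence $M_\tau e_u$ and $\td M_\tau e_u$ are within $\eps$ of a common vector supported in $Q_\ell(u)$.

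For $x\in Q_{r/8}(z)$ we have $Q_{(m+1)\ell}(x)\subset Q_{r/2}(z)$. Proposition \ref{prop:speed} therefore gives
\[
\|(e^{itM_\tau}-e^{it\td M_\tau})e_x\|\le Cm(r^d\eps+2^{-m})\qquad\text{for }|t|\le m/6 .
\]
Write $g(\lambda)=\int\hat g(t)e^{it\lambda}dt$. The support of $g$ lies in a fixed compact set, so $|\hat g(t)|\le C_k\delta^{-1}(1+\delta|t|)^{-k}$. Splitting the integral at $|t|=m/6$ gives, for every $k\ge2$,
\[
\|(g(M_\tau)-g(\td M_\tau))e_x\|\le C\delta^{-2}m(r^d\eps+2^{-m})+C_k\delta^{-2}(\delta m)^{1-k}.
\]
This bound does not depend on $x$, and $k$ is arbitrary. Since $\|N_1(D)\|_8\le C$, H\"older's inequality shows that \eqref{eq:secondterm} is $O(r^{-\infty})$ in $L^4$.
\end{proof}

\subsection{Upper Bound of $\Var T$ and $\Var T^*$}
\begin{proof}[\textbf{Proof of Lemma \ref{lem:T}}]
Increasing $\beta$ slightly if necessary, assume $\beta\ne(d-1)/2$. Since
$e^{-c\rho(z)}\le\sum_ue^{-c|u|}\one\{z+u\in\partial\Lambda_L\}$, assumption \textbf{A}3 gives, for all $w$ and all $r\ge1$,
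\begin{equation}\label{eq:count}
\sum_{z\in Q_r(w)}e^{-c\rho(z)}\le Cr^{d-1},\qquad \sum_{z\in\Z^d}e^{-c\rho(z)}\le CL^{d-1}.
\end{equation}
Let $Y_z=\Delta_zS_{\Lambda_L}$. For $j\ge0$, let $Y_z^{(j)}$ be its conditional expectation given $V'_z$ and the potential in $Q_{2^j}(z)$. Jensen's inequality and Lemma \ref{lem:second} give $\|Y_z-Y_z^{(j)}\|_4\le C2^{-j\beta}$.

Let $X_z$ be the $z$-th summand of $T$, or of $T^*$. Let $X_z^{(j)}$ be the same expression with $Y_z^{(j)}$ in place of $Y_z$, and put $X_z^{(-1)}=0$. As $K_z$ is a contraction, Lemma \ref{lem:first} gives
\[
\|X_z-X_z^{(j)}\|_2\le2\|Y_z\|_4\|Y_z-Y_z^{(j)}\|_4\le C2^{-j\beta}e^{-c\rho(z)}\qquad(j\ge0).
\]
The final bound also holds for $j=-1$. The variables $X_z^{(j)}-X_z^{(j-1)}$ at sites more than $2^{j+1}$ apart are independent. By \eqref{eq:count},
\[
\Var\sum_z\big(X_z^{(j)}-X_z^{(j-1)}\big)\le C2^{-2j\beta}\,2^{j(d-1)}L^{d-1}.
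\]
With $J=\lceil\log_2L\rceil$, we conclude that
\[
\Big(\Var\sum_zX_z\Big)^{1/2}\le CL^{\frac{d-1}2}\sum_{j=0}^J2^{j(\frac{d-1}2-\beta)}+\sum_z\|X_z-X_z^{(J)}\|_2\le C\big(L^{\frac{d-1}2}+L^{d-1-\beta}\big).\qedhere
\]
\end{proof}

\subsection{Lower Bound of $\Var S_\Lambda$}
This subsection proves Lemma \ref{lem:lower}. By \textbf{A}1 there is $v\in\supp\nu$ with $|E_F-v|<2d$. Suppose that $\Lambda$ is flat in $Q_{3R}$, and consider the event
\[
\mathcal{E}=\{|V_x-v|\le\zeta\text{ for all }x\in Q_R\}.
\]
It has positive probability for all $R\ge1$ and $\zeta>0$. We will choose $R$ and $\zeta$, independently of $\Lambda$, so that
\begin{equation}\label{eq:goal}
\E[S_\Lambda\mid\mathcal{E}]-\E S_\Lambda\ge1 .
\end{equation}

\subsubsection{Separating the Box From Its Surroundings}
Let $U$ equal $V$ outside $Q_R$. Inside $Q_R$, let $U$ be independent of $V$, with the law of $V$ conditioned on $\mathcal E$. Define
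\[
A_{\rm in}=\one_{Q_{2R}}A[U]\one_{Q_{2R}},\qquad A_{\rm out}=\one_{Q_{2R}^c}A[V]\one_{Q_{2R}^c}.
\]
Fix $\theta$ as in the proof of Lemma \ref{lem:first}. Flatness gives $\rho(x)\ge\min(|x_1|-1,R)$ on $Q_{2R}$, and hence $\sum_{x\in Q_{2R}}e^{-c\rho(x)}\le CR^{d-1}$. By \eqref{eq:Adecay},
\begin{equation}\label{eq:sep1}
\E N_\theta(A[V]-A_{\rm out})\le CR^{d-1}.
\end{equation}

The operator $A[U]-A_{\rm in}-A_{\rm out}$ has, up to symmetry, two kinds of nonzero entries.
\begin{itemize}
\item Let $x\in Q_{2R}$ and $y\notin Q_{2R}$. Then $|x-y|\le4(|y|-R)$. So a cube centered at $y$ of radius less than $|x-y|/4$ avoids both $x$ and $Q_R$. By \eqref{eq:cons} and \eqref{eq:geom}, $A[U](x,y)$ satisfies the bound \eqref{eq:Adecay}, with different constants.
\item Let $x,y\notin Q_{2R}$ with $|y|\ge|x|$. By \eqref{eq:cons}, the entry is at most $2\eps_{|y|-R-1}(y)$ in absolute value. This has mean at most $Ce^{-c|y|}$.
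\end{itemize}
It follows that
\begin{equation}\label{eq:sep2}
\E N_\theta(A[U]-A_{\rm in}-A_{\rm out})\le CR^{d-1}.
\end{equation}
The constants do not depend on $R$ or $\zeta$, because Lemma \ref{lem:local} holds for every potential outside the cube.

The operators $A_{\rm in}$ and $A_{\rm out}$ act on orthogonal subspaces, so $\tr f(A_{\rm in}+A_{\rm out})=\tr f(A_{\rm in})+\tr f(A_{\rm out})$. By (F1), $\tr f(A_{\rm in})\ge\frac12\tr A_{\rm in}^2$. Proposition \ref{prop:shift}, \eqref{eq:sep1} and \eqref{eq:sep2} now give
\begin{equation}\label{eq:gain}
\E[S_\Lambda\mid\mathcal E]-\E S_\Lambda\ge\E\sum_{\substack{x,y\in Q_{2R}\\x_1\le0<y_1}}|P[U](x,y)|^2-C_2R^{d-1},
\end{equation}
where $C_2$ is independent of $R$, $\zeta$ and $\Lambda$.

\subsubsection{The Contribution of the Clean Metal}
Let $P_0(u)$ be the $(0,u)$ entry of $\one_{(-\infty,E_F)}(H_0+v)$. We claim that
\begin{equation}\label{eq:div}
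\sum_{u:\,u_1>0}u_1|P_0(u)|^2=\infty .
\end{equation}
This is the divergence behind the logarithm of Wolf (2006) and Gioev and Klich (2006). To check it, note that $P_0$ is the Fourier transform of the indicator of the set
\[
\Big\{p\in(-\pi,\pi)^d:-2\sum_i\cos p_i<E_F-v\Big\}.
\]
For fixed $p'=(p_2,\dots,p_d)$, the section of this set is an interval $(-k(p'),k(p'))$. By Parseval's identity, for $n\ge1$,
\[
\sum_{u:\,u_1=n}|P_0(u)|^2=\int\frac{\sin^2(nk(p'))}{\pi^2n^2}\,\frac{dp'}{(2\pi)^{d-1}},
\]
with no integral when $d=1$. Since $|E_F-v|<2d$, we have $0<k(p')<\pi$ on a set of positive measure. There $\sum_n\sin^2(nk(p'))/n=\infty$, which proves \eqref{eq:div}.

Choose an integer $b$ such that the terms of \eqref{eq:div} with $|u|\le b$ sum to at least $4(C_2+1)$. Next we find an integer $r_0\ge b$ and $\zeta>0$ such that, for every potential $W$ and every $x$,
\begin{equation}\label{eq:strong}
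|W-v|\le\zeta\text{ on }Q_{r_0}(x)\quad\Longrightarrow\quad|P[W](x,x+u)|\ge\tfrac12|P_0(u)|\ \text{ for all }|u|\le b .
\end{equation}
Suppose $W_n\to v$ pointwise. Then $H_0+W_n\to H_0+v$ on finitely supported vectors, which form a common core, and hence in the strong resolvent sense. As $H_0+v$ is bounded and has no eigenvalues, $P[W_n]$ converges strongly to its Fermi projection (Reed \& Simon, 1980, Theorems VIII.24 and VIII.25). If \eqref{eq:strong} failed for $r_0=n$, $\zeta=1/n$ and all large $n$, translating the counterexamples to $x=0$ would contradict this convergence.

\subsubsection{Summary}
Take $R=2r_0$. For each $u$ with $|u|\le b$ and $u_1>0$, at least $u_1R^{d-1}$ sites $x\in Q_{r_0}$ satisfy $x_1\le0<x_1+u_1$. For each such site, $Q_{r_0}(x)\subset Q_R$, so \eqref{eq:strong} applies to $U$. The sum in \eqref{eq:gain} is therefore at least $(C_2+1)R^{d-1}$, which proves \eqref{eq:goal}.

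By the Cauchy--Schwarz inequality, $\Var\E[S_\Lambda\mid(V_x)_{x\in Q_R}]\ge\Prob(\mathcal E)$. The same bound holds around the center of any cube of radius $R_0=3R$ in which $\Lambda$ is flat. Centered conditional expectations given disjoint sets of variables are projections onto orthogonal subspaces of $L^2$. As in Wehr and Aizenman (1990), Bessel's inequality gives
\[
\Var S_\Lambda\ge\Prob(\mathcal E)\,m_{R_0}(\Lambda).
\]
This proves Lemma \ref{lem:lower}.\qed

\subsection{Convergence of the Variance}\label{app:limit}
We prove part (iii) of Theorem \ref{thm:main}. By Proposition \ref{prop:stein},
\[
\Var S_\Lambda=\sum_zw_\Lambda(z),\qquad w_\Lambda(z)=\tfrac12\E[\Delta_zS_\Lambda\cdot K_z\Delta_zS_\Lambda].
\]
Lemma \ref{lem:first} gives $|w_\Lambda(z)|\le Ce^{-c\rho(z)}$. The value $w_\Lambda(z)$ is unchanged when the same lattice symmetry is applied to $\Lambda$ and $z$.

Suppose that $\Lambda$ and $\td\Lambda$ agree in $Q_r(z)$. Lemma \ref{lem:second}, applied to $(\Lambda,\td\Lambda)$ and to $(\td\Lambda,\td\Lambda)$, gives $\|\Delta_zS_\Lambda[V]-\Delta_zS_{\td\Lambda}[V]\|_4\le Cr^{-\beta}$. Hence $|w_\Lambda(z)-w_{\td\Lambda}(z)|\le Cr^{-\beta}$. So for each $k\in\Z$ the limit
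\[
w(k)=\lim_{r\to\infty}w_{Q_r\cap\{x_1\le0\}}\big((k,0,\dots,0)\big)
\]
exists, and $|w(k)|\le Ce^{-c|k|}$.

Now let $\Lambda_L$ be the cube, and fix $K$. By \eqref{eq:count}, the sites with $\rho(z)>K$ contribute at most $Ce^{-cK}L^{d-1}$ to the variance. The sites within distance $\sqrt L$ of a $(d-2)$-dimensional face are covered by $O(L^{(d-2)/2})$ cubes of radius $\sqrt L$. By \eqref{eq:count}, they contribute $O(L^{d-3/2})$.

The remaining sites form $2d$ slabs, one along each facet. Each slab consists of the layers $-K\le k\le K+1$, and each layer has $(1+o(1))L^{d-1}$ sites. Around each such site, $\Lambda_L$ agrees with a half-space in a cube of radius $\sqrt L/2$ when $L$ is large. Letting $L\to\infty$ and then $K\to\infty$,
\[
L^{1-d}\Var S_{\Lambda_L}\longrightarrow\sigma^2=2d\sum_{k\in\Z}w(k).
\]
The limit is positive by part (i).\qed

\section{Proof of Other Results}\label{app:others}
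\begin{proof}[\textbf{Proof of Proposition \ref{prop:general}}]
The lower bound is Lemma \ref{lem:lower}. For the upper bound, enumerate $\Z^d$ and reveal the potential one site at a time. The martingale increment at $z$ is a conditional expectation of $\Delta_zS_\Lambda$. Burkholder's inequality and Lemma \ref{lem:first} give
\[
\|S_\Lambda-\E S_\Lambda\|_4^2\le C\sum_z\|\Delta_zS_\Lambda\|_4^2\le C|\partial\Lambda| .
\]
Finally, Proposition \ref{prop:shift} with $M'=0$ and \eqref{eq:Adecay} give $\E S_\Lambda\le C\,\E N_\theta(A)\le C|\partial\Lambda|$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:examples}}]
By convexity, each line parallel to a coordinate axis contains at most two edges joining $\Lambda_L$ to its complement. This gives \textbf{A}3. For cubes, \textbf{A}4 is immediate.

For balls, fix $R$ and tile $\Z^{d-1}$ by cubes of side $2R+1$. For small $a>0$ and large $L$, at least $c(aL/R)^{d-1}$ tiles lie in the Euclidean ball of radius $aL$. On that ball, the height $\lfloor(L^2-\sum_{i\ge2}x_i^2)^{1/2}\rfloor$ changes only across at most $a^2L+1$ spheres. Each sphere meets the convex hulls of at most $C(aL/R)^{d-2}$ tiles. If $aR$ is small enough and $L$ is large, the height is constant on at least half of the tiles. Above each of them lies a cube of radius $R$ in which $\Lambda_L$ is flat, and these cubes are disjoint.
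\end{proof}

\section{Miscellaneous}\label{app:misc}
The first tool is a form of the spectral shift bound of Combes et al.\ (2001).

\begin{proposition}\label{prop:shift}
Let $M,M'$ be self-adjoint operators of finite rank on $\ell^2(\Z^d)$, of norm at most $\frac12$. Let $g$ be absolutely continuous on $I$ with $g(0)=0$. For $0<\theta<1$,
\[
|\tr g(M)-\tr g(M')|\le\|g'\|_{L^{1/(1-\theta)}(I)}\,N_\theta(M-M').
\]
\end{proposition}

\begin{proof}
Work in a finite-dimensional space containing both ranges. Let $\xi(t)$ be the number of eigenvalues of $M$ above $t$, minus the same number for $M'$. Then $\tr g(M)-\tr g(M')=\int_Ig'\xi$.

Let $b_j$ be the eigenvalues of $D=M-M'$, and add the corresponding rank-one pieces to $M'$ one at a time. By interlacing, $\xi=\sum_j\xi_j$, where $\xi_j$ has constant sign, $|\xi_j|\le1$ and $\int\xi_j=b_j$. Hence
\[
\|\xi\|_{L^{1/\theta}}\le\sum_j|b_j|^\theta=\sum_y\langle e_y,|D|^\theta e_y\rangle\le\sum_y\|De_y\|^\theta\le N_\theta(D),
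\]
where the second inequality is Jensen's. H\"older's inequality finishes the proof.
\end{proof}

The second tool is a finite propagation estimate.

\begin{proposition}\label{prop:speed}
Let $M,\td M$ be self-adjoint with norm at most $\frac12$. Let $\ell,m\ge1$ be integers and $Q=Q_{(m+1)\ell}(x)$. Suppose that, for each $u\in Q$, both $Me_u$ and $\td Me_u$ are within $\eps$ of a common vector supported in $Q_\ell(u)$. Then
\[
\|(e^{itM}-e^{it\td M})e_x\|\le Cm(\eps|Q|+2^{-m})\qquad\text{for }|t|\le m/6 .
\]
\end{proposition}

\begin{proof}
We may assume that $\eps|Q|\le\frac12$. Define
\[
M^0(u,v)=M(u,v)\one\{u,v\in Q,\ |u-v|\le\ell\}.
\]
Each column of $\one_QM\one_Q-M^0$ has norm at most $\eps$, so $\|M^0\|\le1$. For $u\in Q_{m\ell}(x)$, we have $\|(M-M^0)e_u\|\le\eps$ and $\|(\td M-M^0)e_u\|\le3\eps$.

For $k\le m$, the vector $(M^0)^ke_x$ is supported in $Q_{m\ell}(x)$. So, for $|t|\le m/6$, the part of $e^{itM^0}e_x$ outside this cube has norm at most $\sum_{k>m}(e|t|/k)^k\le2^{-m}$. Duhamel's formula now shows that both $e^{itM}e_x$ and $e^{it\td M}e_x$ are within $|t|(3\eps|Q|+2^{1-m})$ of $e^{itM^0}e_x$.
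\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:stein}}]
Normalize $F$ to have mean $0$ and variance $1$. Let $F=\sum_JF_J$ be its Hoeffding decomposition over finite sets $J\subset\Z^d$. Then $\Delta_zF=\sum_{J\ni z}\Delta_zF_J$, and $K_z$ multiplies $\Delta_zF_J$ by $\int_0^1(1-\tau)^{|J|-1}d\tau=1/|J|$. For any $G\in L^2$,
\[
\E[\Delta_zG_{J'}\Delta_zF_J]=2\cdot\one\{z\in J=J'\}\,\E[G_JF_J].
\]
Consequently,
\begin{equation}\label{eq:cov}
\Cov(G,F)=\frac12\sum_z\E[\Delta_zG\cdot K_z\Delta_zF].
\end{equation}
In particular $\E T=1$. Exchanging $V_z$ and $V'_z$ changes the sign of both $\Delta_zF$ and $K_z\Delta_zF$, so $\E T^*=0$.

Fix $a\in\R$ and let $\Phi$ be the standard normal distribution function. Stein's equation
\[
g'(w)-wg(w)=\one\{w\le a\}-\Phi(a)
\]
has a bounded solution with $|g'|\le1$, $|wg(w)|\le1$ and $wg(w)$ increasing (Chen et al., 2011, Lemma 2.3). The function $u(w)=wg(w)+\one\{w>a\}$ is increasing, and $|u|\le2$. By Stein's equation, $|g'(w)-g'(w')|\le|u(w)-u(w')|$ for all $w,w'$. Therefore
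\[
|\Delta_zg(F)-g'(F)\Delta_zF|\le\Delta_zF\cdot\Delta_zu(F).
\]
Take $G=g(F)$ in \eqref{eq:cov} and use the exchange of $V_z$ and $V'_z$ once more:
\[
\big|\E[Fg(F)]-\E[g'(F)T]\big|\le\frac12\sum_z\E\big[|K_z\Delta_zF|\,\Delta_zF\,\Delta_zu(F)\big]=\E[u(F)T^*]\le2\E|T^*| .
\]
Hence $|\Prob(F\le a)-\Phi(a)|\le\E|1-T|+2\E|T^*|\le\sqrt{\Var T}+2\sqrt{\Var T^*}$.
\end{proof}

\end{document}
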